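\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\m}{\mathfrak m}
\newcommand{\LL}{\mathsf L}
\numberwithin{equation}{section}

\begin{document}

\title{On the tameness of primary and strongly primary monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the tame degree of a strongly primary monoid $H$ is at most the local elasticity $\rho_m(H)$, whenever the $m$-th power of the maximal ideal lies in a proper principal ideal. Both the bound and the index $m$ are best possible. Moreover, $H$ is globally tame if and only if its elasticity is finite, if and only if all its local elasticities are finite, if and only if its complete integral closure is a valuation monoid and its conductor is non-empty. This was known for domains, for monoids with non-empty conductor, and in part for Puiseux monoids. We also characterize tameness for arbitrary atomic primary monoids. Finally, we construct globally tame Puiseux monoids with empty conductor, and locally tame strongly primary Puiseux monoids with infinite local elasticities and unbounded minimal factorization lengths. These results answer three questions of Geroldinger, Gotti, and Tringali.
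\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a commutative cancellative monoid that is not a group, and let $\m$ be its set of non-units. One calls $H$ primary if every principal ideal contains a power of each element of $\m$. It is strongly primary if every principal ideal contains a power of $\m$ itself, and then $\mathcal M(a)$ denotes the least $n\in\N$ with $\m^n\subset aH$. Numerical monoids are strongly primary, and so are the multiplicative monoids of one-dimensional local Mori domains. Every nontrivial submonoid of $(\Q_{\ge0},+)$, called a Puiseux monoid, is primary.

A globally tame monoid has finite elasticity $\rho(H)$, and hence finite local elasticities $\rho_k(H)$. Geroldinger and Roitman \cite[Theorem~3.8]{GR} reversed both implications for strongly primary domains, and for strongly primary monoids whose conductor $(H:\widehat H)$ is non-empty. Geroldinger, Gotti, and Tringali \cite[Theorem~3.9]{GGT} proved that, for a strongly primary Puiseux monoid, global tameness is equivalent to $\rho(H)<\infty$ and to $(H:\widehat H)\ne\emptyset$. They left three questions open.
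\begin{enumerate}
\item[(Q1)] If $H$ is strongly primary and all $\rho_k(H)$ are finite, is $\rho(H)$ finite? This was open even for Puiseux monoids \cite[Problem~3.14.1]{GGT}.
\item[(Q2)] Does every globally tame Puiseux monoid have a non-empty conductor? See the paragraph following the proof of \cite[Theorem~3.9]{GGT}.
\item[(Q3)] A strongly primary monoid is locally tame if all $\rho_k(H)$ are finite, or if the minimal factorization lengths of its elements are bounded. Does every locally tame strongly primary monoid satisfy one of these two conditions \cite[Problem~3.14.2]{GGT}?
\end{enumerate}

In Section~\ref{sec:tame} we extend the characterization of global tameness to all strongly primary monoids (Theorem~\ref{thm:main}). Its quantitative form says that the tame degree satisfies
\begin{equation}\label{eq:main}
\mathsf t(H)\ \le\ \rho_{\mathcal M(u)}(H)\ \le\ \mathcal M(u)\,\rho(H)\qquad\text{for every } u\in\m .
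\end{equation}
Thus a single local elasticity decides global tameness, and the answer to (Q1) is yes. For atomic primary monoids that need not be strongly primary, we characterize local and global tameness in Theorem~\ref{thm:primary}.

In Section~\ref{sec:examples} we use Puiseux monoids to determine the limits of these results. Equality holds throughout \eqref{eq:main} for every numerical monoid with two atoms, and the index $\mathcal M(u)$ cannot be lowered (Proposition~\ref{prop:index}). The answer to (Q2) is no: the monoid generated by the numbers $1+j/p$, with $p$ prime and $0\le j<p$, is globally tame and has empty conductor. Such an example exists with any prescribed quotient group whose denominators involve infinitely many primes (Theorem~\ref{thm:empty}); for the other non-cyclic subgroups of $\Q$ we do not know whether one exists. The answer to (Q3) is also no, and here every non-cyclic subgroup of $\Q$ is the quotient group of a counterexample (Theorem~\ref{thm:local}).

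\section{Background on primary monoids}

\subsection{Monoids}
We write $\N$ for the positive integers and $\N_0=\N\cup\{0\}$. All monoids are commutative and cancellative. They are written multiplicatively, except for Puiseux monoids. For a monoid $H$, we denote by $\m$ its set of non-units, by $\mathcal A(H)$ its set of atoms, and by $\mathsf q(H)$ its quotient group. The \emph{root closure} $\widetilde H$ consists of the $x\in\mathsf q(H)$ with $x^n\in H$ for some $n\in\N$. The \emph{complete integral closure} $\widehat H$ consists of the $x\in\mathsf q(H)$ for which some $c\in H$ satisfies $cx^n\in H$ for all $n\in\N$. We have $\widetilde H\subset\widehat H$. The \emph{conductor} $(H:\widehat H)=\{x\in\mathsf q(H):x\widehat H\subset H\}$ is an ideal of $H$, possibly empty. A monoid $V$ is a \emph{valuation monoid} if $x\in V$ or $x^{-1}\in V$ for each $x\in\mathsf q(V)$.

Let $H$ be primary. We use the following standard facts; see \cite[(2.2) and Lemma~2.2]{GGT}. No element of $\m$ is invertible in $\widehat H$. If $\m^n\subset uH$ for a single $u\in\m$ and some $n\in\N$, then $H$ is strongly primary. Strongly primary monoids are atomic.

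The device in the next lemma also occurs in \cite[Section~3]{GR}.

\begin{lemma}\label{lem:apery}
Let $H$ be a primary monoid and $u\in\m$. For every $x\in\mathsf q(H)\setminus H$ there is $n\in\N$ such that $u^nx\in H\setminus uH$.
\end{lemma}

\begin{proof}
Every element of $H$ divides a power of $u$, so $u^nx\in H$ for some $n\in\N_0$. The least such $n$ is positive, and its minimality gives $u^nx\notin uH$.
\end{proof}

\subsection{Arithmetic of monoids}
Our references are \cite[Chapter~1]{GH} and \cite[Section~2.3]{GGT}. Let $H$ be an atomic monoid that is not a group. The \emph{set of lengths} $\LL(a)$ of a non-unit $a$ consists of all $k$ such that $a$ is a product of $k$ atoms, and $\LL(a)=\{0\}$ if $a$ is a unit. For $k\in\N$, we put
\begin{gather*}
\rho_k(H)=\sup\{\sup\LL(a): k\in\LL(a)\},\qquad
\rho(H)=\sup_{a\in\m}\frac{\sup\LL(a)}{\min\LL(a)},\\
\Lambda(H)=\sup_{a\in H}\min\LL(a).
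\end{gather*}
Then $\rho_k(H)\le k\rho(H)$. Multiplying $a$ by suitably many atoms shows that
\begin{equation}\label{eq:rho}
\min\LL(a)\le k\quad\text{implies}\quad \sup\LL(a)\le\rho_k(H).
\end{equation}

For $a\in\m$, let $\omega(H,a)$ be the least $N\in\N\cup\{\infty\}$ such that, whenever $a$ divides a product of elements of $H$, it divides a subproduct with at most $N$ factors. We set $\omega(H)=\sup\{\omega(H,v):v\in\mathcal A(H)\}$. If $H$ is strongly primary, then $\omega(H,a)\le\mathcal M(a)$.

Let $v$ be an atom. We call a product of atoms $v_1\cdots v_j$ \emph{minimal for $v$} if it is divisible by $v$ and no proper subproduct is. Note that then $j\le\omega(H,v)$, and that $\omega(H,v)$ is the supremum of these $j$. If $v$ is not prime, its \emph{local tame degree} is
\begin{equation}\label{eq:t}
\mathsf t(H,v)=\sup\ \max\bigl\{j,\ 1+\min\LL(v^{-1}v_1\cdots v_j)\bigr\},
\end{equation}
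where the supremum runs over all products that are minimal for $v$. If $v$ is prime, this supremum equals $1$, and one sets $\mathsf t(H,v)=0$. The monoid is \emph{locally tame} if all $\mathsf t(H,v)$ are finite, and \emph{globally tame} if $\mathsf t(H)=\sup_v\mathsf t(H,v)$ is finite. We have
\begin{equation}\label{eq:known}
\max\{\rho(H),\omega(H)\}\le\max\{1,\mathsf t(H)\}\qquad\text{and}\qquad \mathsf t(H)\le\omega(H)^2
\end{equation}
by \eqref{eq:t}, \cite[Theorem~1.6.6]{GH}, and \cite[Proposition~3.5]{GK}.

The following lemma is known (cf.\ \cite[Lemma~3.3]{GHa}); we recall its proof.

\begin{lemma}\label{lem:omega}
For all $a,b\in\m$ we have $\omega(H,a)\le\omega(H,ab)\le\omega(H,a)+\omega(H,b)$.
\end{lemma}

\begin{proof}
If $a\mid c_1\cdots c_n$, then $ab\mid bc_1\cdots c_n$. Hence $ab$ divides the product of $b$ and at most $\omega(H,ab)$ of the $c_i$, and we may cancel $b$. If $ab\mid c_1\cdots c_n$, then after renumbering $c_1\cdots c_j=ad$ with $j\le\omega(H,a)$ and $d\in H$. Now $b\mid dc_{j+1}\cdots c_n$, so $b$ divides the product of $d$ and at most $\omega(H,b)$ of the elements $c_{j+1},\dots,c_n$.
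\end{proof}

\section{Tameness of primary and strongly primary monoids}\label{sec:tame}

\subsection{Primary monoids}
For strongly primary monoids, part~2 of our first result is contained in \cite[Theorem~3.8]{GR}.

\begin{theorem}\label{thm:primary}
Let $H$ be an atomic primary monoid, and let $u$ be any atom of $H$.
\begin{enumerate}
\item $H$ is locally tame if and only if $\mathsf t(H,u)<\infty$.
\item $H$ is globally tame if and only if $\omega(H,u)<\infty$ and the atoms of $H$ have a common multiple. If $u^N$ is a common multiple, then $\omega(H)\le N\omega(H,u)$.
\item If $\omega(H,u)<\infty$ and $(H:\widehat H)\ne\emptyset$, then $H$ is strongly primary.
\end{enumerate}
\end{theorem}

\begin{proof}
1. Suppose that $t=\max\{1,\mathsf t(H,u)\}$ is finite, so that $\omega(H,u)\le t$. A shortest factorization of an element $a\in uH$ has a subproduct that is minimal for $u$. Refactoring this subproduct by \eqref{eq:t}, we get $\min\LL(u^{-1}a)\le\min\LL(a)+t$. By induction,
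\begin{equation}\label{eq:lip}
\min\LL(u^{-n}a)\le\min\LL(a)+nt\qquad\text{for all $n\in\N$ and $a\in u^nH$}.
\end{equation}
Let $v$ be an atom, and write $vw=u^n$ with $n\in\N$ and $w\in H$. Let $a=v_1\cdots v_j$ be minimal for $v$. Lemma~\ref{lem:omega} gives $j\le\omega(H,v)\le nt$. Since $v^{-1}a=u^{-n}(aw)$, we infer from \eqref{eq:lip} that
\[
\min\LL(v^{-1}a)\le j+\min\LL(w)+nt\le 2nt+\min\LL(w).
\]
These bounds do not depend on $a$, whence $\mathsf t(H,v)<\infty$. The converse is trivial.

\smallskip
2. Let $H$ be globally tame, so that $\omega(H)<\infty$. Every atom divides a power of $u$, and therefore it divides $u^{\omega(H)}$. Conversely, if the atoms have a common multiple, then some power $u^N$ is one. By Lemma~\ref{lem:omega}, every atom $v$ satisfies $\omega(H,v)\le\omega(H,u^N)\le N\omega(H,u)$. The claim now follows from \eqref{eq:known}.

\smallskip
3. Put $k=\omega(H,u)$. Then $u\mid a^k$ for every $a\in\m$. The conductor is a non-empty ideal, so it contains $u^j$ for some $j\in\N$. If $x\in\m^{k(j+1)}$, then $x^k\in u^{k(j+1)}H$, which shows that $u^{-j-1}x\in\widetilde H\subset\widehat H$. Multiplying by $u^j$, we obtain $u^{-1}x\in H$. Thus $\m^{k(j+1)}\subset uH$.
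\end{proof}

\subsection{A bound for the tame degree}
Geroldinger and Roitman \cite[Proposition~3.2]{GR} observed that $\mathsf t(H,v)\le\rho_{\omega(H,v)}(H)$ for each atom $v$ of a strongly primary monoid. There the index depends on $v$. The point of the next result is that one index serves for all atoms.

\begin{proposition}\label{prop:bound}
Let $H$ be an atomic primary monoid, and let $u\in\m$ and $k\in\N$ be such that $\min\LL(w)<k$ for all $w\in H\setminus uH$. Then $\mathsf t(H)\le\rho_k(H)$. If $\rho_k(H)<\infty$, then $H$ is strongly primary and $\mathcal M(v)\le\rho_k(H)$ for every atom $v$.
\end{proposition}

\begin{proof}
We may assume that $r=\rho_k(H)$ is finite. Fix an atom $v$, and let $y\in H\setminus vH$. By Lemma~\ref{lem:apery} there is $n\in\N$ with $w=u^nv^{-1}y\in H\setminus uH$. For every atom $v'$ we have $\min\LL(v'w)\le k$, and hence $\sup\LL(v'w)\le r$ by \eqref{eq:rho}. Since $v'w=u^n\cdot v^{-1}yv'$ and $u^n$ is a non-unit, we conclude that
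\begin{equation}\label{eq:key}
1+\sup\LL(v^{-1}yv')\le r\qquad\text{for every atom $v'$ with $yv'\in vH$}.
\end{equation}

Taking $v'=v$, we see that $\sup\LL(y)\le r-1$ for all $y\in H\setminus vH$. A product of $r$ non-units has a factorization of length at least $r$. Therefore $\m^r\subset vH$, which proves the second assertion.

Now let $v_1\cdots v_j$ be minimal for $v$, and put $y=v_1\cdots v_{j-1}$ (so $y=1$ if $j=1$). Then $y\notin vH$, so $j-1\le r-1$. Moreover, \eqref{eq:key} with $v'=v_j$ gives $1+\sup\LL(v^{-1}v_1\cdots v_j)\le r$. Hence $\mathsf t(H,v)\le r$.
\end{proof}

\subsection{Characterization of global tameness for strongly primary monoids}
We come to the main result. The equivalence of (a) and (f), and the implications (g)~$\Rightarrow$~(a)~$\Rightarrow$~(b)~$\Rightarrow$~(c), are in \cite[Theorem~3.8]{GR}; we include the short arguments.

\begin{theorem}\label{thm:main}
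Let $H$ be a strongly primary monoid, let $u\in\m$, and set $m=\mathcal M(u)$.
\begin{enumerate}
\item We have $\mathsf t(H)\le\rho_m(H)\le m\rho(H)$, and $\mathcal M(v)\le\rho_m(H)$ for every atom $v$.
\item The following statements are equivalent.
\begin{enumerate}
\item[(a)] $H$ is globally tame.
\item[(b)] $\rho(H)<\infty$.
\item[(c)] $\rho_k(H)<\infty$ for all $k\in\N$.
\item[(d)] $\rho_m(H)<\infty$.
\item[(e)] $\min\LL(u^n)\to\infty$ as $n\to\infty$.
\item[(f)] The atoms of $H$ have a common multiple.
\item[(g)] $\widehat H$ is a valuation monoid and $(H:\widehat H)\ne\emptyset$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
1. Since $\m^m\subset uH$, we have
\begin{equation}\label{eq:short}
\sup\LL(w)\le m-1\qquad\text{for all } w\in H\setminus uH .
\end{equation}
So Proposition~\ref{prop:bound} applies with $k=m$.

\smallskip
2. (a) $\Rightarrow$ (b) $\Rightarrow$ (c) $\Rightarrow$ (d) $\Rightarrow$ (a) Use \eqref{eq:known}, the inequality $\rho_k(H)\le k\rho(H)$, and part~1.

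(c) $\Rightarrow$ (e) If $\min\LL(u^n)\le k$, then $n\le\sup\LL(u^n)\le\rho_k(H)$ by \eqref{eq:rho}.

(e) $\Rightarrow$ (f) Choose $N\in\N$ such that $\min\LL(u^n)>m$ for all $n>N$. Let $v$ be an atom. Lemma~\ref{lem:apery}, applied to $v^{-1}$, gives $u^n=vw$ with $n\in\N$ and $w\in H\setminus uH$. By \eqref{eq:short} we have $\min\LL(u^n)\le m$. Thus $n\le N$, and $v\mid u^N$.

(f) $\Rightarrow$ (a) This follows from Theorem~\ref{thm:primary}.2, because $\omega(H,v)\le\mathcal M(v)<\infty$ for every atom $v$.

(f) $\Rightarrow$ (g) Let $u^N$ be a common multiple of the atoms, and put $K=N(m-1)$. By \eqref{eq:short}, every element of $H\setminus uH$ divides $u^K$. We claim that
\begin{equation}\label{eq:alt}
u^Kx\in H\quad\text{or}\quad x^{-1}\in\m\qquad\text{for every } x\in\mathsf q(H).
\end{equation}
Indeed, if $u^Kx\notin H$, then Lemma~\ref{lem:apery} provides $n\in\N$ with $w=u^{n+K}x\in H\setminus uH$, and $x^{-1}=u^n(u^Kw^{-1})\in\m$.

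If $x\in\widehat H$, then $x^{-1}\notin\m$, and so $u^Kx\in H$. Hence $u^K\in(H:\widehat H)$. If $x\in\mathsf q(H)\setminus\widehat H$, then $u^Kx^n\notin H$ for some $n\in\N$. Now \eqref{eq:alt} yields $x^{-n}\in H$, so that $x^{-1}\in\widetilde H\subset\widehat H$. Hence $\widehat H$ is a valuation monoid.

(g) $\Rightarrow$ (f) Pick a non-unit $f$ in the conductor, and let $v$ be an atom. Since $f^3\widehat H\subset f^2H$, we have $v\notin f^3\widehat H$. Therefore $f^3\in v\widehat H$, and $f^4\in vH$.
\end{proof}

The implication (c) $\Rightarrow$ (b) answers (Q1). The complete integral closure of a Puiseux monoid is always a valuation monoid \cite[Proposition~3.1]{GGT}, so the equivalences of \cite[Theorem~3.9]{GGT} are a special case of Theorem~\ref{thm:main}. Together with Theorem~\ref{thm:primary}.3, we obtain a symmetric statement.

\begin{corollary}\label{cor:two}
For a nontrivial atomic Puiseux monoid, any two of the following properties imply the third: being strongly primary, being globally tame, and having a non-empty conductor. \qed
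\end{corollary}

\begin{remark}
For domains, the conductor hypothesis in Theorem~\ref{thm:primary}.3 can be dropped. An ideal $I$ of a commutative ring is $n$-absorbing if every product of $n+1$ elements that lies in $I$ has a subproduct of $n$ factors in $I$. Choi and Walker \cite{CW} proved that then $(\sqrt I)^n\subset I$. Let $R$ be an atomic one-dimensional local domain with an atom $u$ such that $\omega(R\setminus\{0\},u)=n<\infty$. Then $uR$ is $n$-absorbing and its radical is the maximal ideal, so $R$ is strongly primary. In particular, a globally tame one-dimensional local domain has a non-zero conductor. Theorem~\ref{thm:empty} shows that the corresponding statement for primary monoids is false.
\end{remark}

\section{Explicit constructions of Puiseux monoids}\label{sec:examples}

In this section the notation is additive, and $H^\bullet=H\setminus\{0\}$. Thus $a$ divides $b$ in $H$ if $b-a\in H$, and we speak of minimal sums instead of minimal products.

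\subsection{Optimality of the bound and of the index}
For every $m\ge2$, all the inequalities in Theorem~\ref{thm:main}.1 can be equalities.

\begin{example}
Let $H$ be generated by coprime integers $1<a<b$. A sum of $a$ atoms either involves $a$ or equals $ab$, while $(a-1)b\notin a+H$. Thus $\mathcal M(a)=a$, and clearly $\rho(H)\le b/a$. The sum of $b$ copies of $a$ is minimal for $b$. Hence $\mathsf t(H)$ and $\mathcal M(b)$ are at least $b$, and Theorem~\ref{thm:main}.1 with $u=a$ gives
\[
\mathsf t(H)=\mathcal M(b)=\rho_a(H)=a\rho(H)=b .
\]
\end{example}

Next we show that $\rho_m(H)$ cannot be replaced by $\rho_{m-1}(H)$ in condition (d), even if the latter is as small as possible.

\begin{proposition}\label{prop:index}
For every $m\ge2$ there is a strongly primary Puiseux monoid $H$, having $1$ as an atom, such that $\mathcal M(1)=m$, $\rho_{m-1}(H)=m-1$, and $\rho_m(H)=\infty$.
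\end{proposition}

\begin{proof}
Put $q_1=m$ and $q_{i+1}=1+(m-1)q_1\cdots q_i$. These integers are pairwise coprime and tend to infinity, and $d_i=(q_i-1)/(m-1)$ is a positive integer. Set $x_i=1+1/q_i$. Every element of the group $\sum_i q_i^{-1}\Z$ can be written uniquely as a finite sum
\[
x=h(x)+\sum_i g_ix_i\qquad\text{with } h(x), g_i\in\Z \text{ and } 0\le g_i\le q_i-1 .
\]
Since $q_ix_i=q_i+1$ is a positive integer, we have $h(x+y)\ge h(x)+h(y)$. Let $A$ be the set of all finite sums $1+\sum_i c_ix_i$ with integers $0\le c_i\le d_i$, and let $H$ be the monoid generated by $A$. As $h=1$ on $A$, we have $\mathcal A(H)=A$ and $\sup\LL(x)\le h(x)$ for all $x\in H$.

Because $(m-1)d_i=q_i-1$, the sums of $m-1$ atoms are precisely the elements $x$ of the above group with $h(x)=m-1$. This gives $\rho_{m-1}(H)=m-1$. Further, if $x$ is a sum of $m$ elements of $H^\bullet$, then $h(x)\ge m$. So $x-1$ is a sum of $m-1$ atoms and $h(x)-m$ copies of $1$. Hence $H$ is strongly primary and $\mathcal M(1)\le m$.

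Finally, for every $i$ the equality
\[
(m-1)(1+d_ix_i)+(1+x_i)=m+q_i+1
\]
exhibits a sum of $m$ atoms that is also a sum of $m+q_i+1$ atoms. Thus $\rho_m(H)=\infty$. As $\rho_{m-1}(H)$ is finite, Theorem~\ref{thm:main} excludes $\mathcal M(1)<m$.
\end{proof}

\subsection{Globally tame Puiseux monoids with empty conductor}
The monoid generated by $1$ and the numbers $1+1/p$, with $p$ prime, is not globally tame \cite[Example~3.10]{GGT}. It turns out that adjoining the other fractions with the same denominators restores tameness but leaves the conductor empty. This answers (Q2).

\begin{theorem}\label{thm:empty}
Let $Q$ be a subgroup of $\Q$ such that infinitely many primes divide the denominator of some element of $Q$. Then there is an atomic Puiseux monoid $H$ with $\mathsf q(H)=Q$ and $\mathsf t(H)\le11$ that is not strongly primary and satisfies $(H:\widehat H)=\emptyset$.
\end{theorem}

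\begin{proof}
After multiplying $Q$ by a positive rational number, we may suppose that $\Z\subset Q$. For a prime $p$, let $F_p=\{x\in Q\cap\Z[1/p]:0\le x<1\}$. This set represents the $p$-primary component of $Q/\Z$. So every $x\in Q$ can be written uniquely as a finite sum
\[
x=h(x)+\sum_p x_p\qquad\text{with } h(x)\in\Z\text{ and } x_p\in F_p .
\]
Let $s(x)$ be the number of primes $p$ with $x_p\ne0$. Then $h(x+y)\ge h(x)+h(y)$ and $s(x+y)\le s(x)+s(y)$. Hence
\[
H=\{x\in Q: h(x)\ge s(x)\}
\]
is a Puiseux monoid. It meets every coset of $\Z$ in $Q$ and contains $1$, so $\mathsf q(H)=Q$. Each $x\in H$ is the sum of the numbers $1+x_p$ with $x_p\ne0$ and of $h(x)-s(x)$ copies of $1$. As these generators lie in $[1,2[$, the monoid $H$ is atomic and $\mathcal A(H)=\bigcup_p(1+F_p)$.

An element $x$ is divisible by $1$ if and only if $h(x)>s(x)$. Consider a sum of atoms different from $1$. If two of them lie in the same set $1+F_p$, then their sum has $h\ge2$ and $s\le1$, so it is divisible by $1$. If they belong to pairwise distinct primes, then the whole sum has $h=s$, so it is not divisible by $1$. This shows that $\omega(H,1)\le2$. Since infinitely many $F_p$ differ from $\{0\}$, it also shows that there are arbitrarily long sums of atoms not divisible by $1$. Thus $H$ is not strongly primary.

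If $0\ne f\in F_p$, then $1-f\in F_p$ and $3=(1+f)+(1+(1-f))$. Hence $3$ is a common multiple of all atoms, and Theorem~\ref{thm:primary}.2 gives $\omega(H)\le6$. A sum of at most six atoms is smaller than $12$, so all its factorizations have length at most $11$. Therefore $\mathsf t(H)\le11$. Finally, the conductor is empty by Theorem~\ref{thm:primary}.3.
\end{proof}

So, without strong primariness, (a) does not imply (g) in Theorem~\ref{thm:main}. Neither does (b) imply (a), even for locally tame monoids, as the next example shows.

\begin{example}
Let $H$ be generated by $1$ and the numbers $1+2^{-i}$ with $i\in\N$. These are its atoms, and $\rho(H)\le3/2$. For $x\in\Z[1/2]$, let $\sigma(x)$ be the number of ones in the finite binary expansion of $x-\lfloor x\rfloor$. Since $\sigma$ is subadditive, $H=\{x\in\Z[1/2]:\lfloor x\rfloor\ge\sigma(x)\}$. Hence no sum of pairwise distinct atoms other than $1$ is divisible by $1$. On the other hand, $2(1+2^{-i})-1$ is an atom or equals $2$. Thus $\mathsf t(H,1)\le3$, and $H$ is locally tame by Theorem~\ref{thm:primary}.1. But an integer $N$ is divisible by $1+2^{-i}$ only if $N\ge i+2$. So $H$ is not globally tame, by Theorem~\ref{thm:primary}.2.
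\end{example}

\subsection{A third class of locally tame strongly primary monoids}
For strongly primary domains, global tameness is also equivalent to $\Lambda(H)=\infty$ \cite[Theorem~3.8]{GR}. The next theorem shows that this condition cannot be added to Theorem~\ref{thm:main}, even under local tameness, and it answers (Q3). The monoids belong to the family introduced in \cite[Example~3.11]{GGT}. What is new is the choice of the thresholds and the proof of local tameness.

\begin{theorem}\label{thm:local}
For every non-cyclic subgroup $Q$ of $\Q$ there is a locally tame strongly primary Puiseux monoid $H$ such that $\mathsf q(H)=Q$, $\rho_2(H)=\infty$, and $\Lambda(H)=\infty$.
\end{theorem}

\begin{proof}
We may suppose that $\Z\subset Q$. The cyclic groups $Q\cap\frac1{n!}\Z$ form an ascending chain with union $Q$, and this chain does not stabilize. Passing to a subsequence, we write $Q=\bigcup_{i\ge0}Q_i$, where $Q_i=b_i^{-1}\Z$, $b_0=1$, $b_i\mid b_{i+1}$, and $b_{i+1}\ge3b_i$. The \emph{level} $\ell(x)$ of $x\in Q$ is the least $i$ with $x\in Q_i$; it depends only on $x+\Z$. We define
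\[
H=\{0\}\cup\{x\in Q: x>2^{\ell(x)}-1\}
\]
and proceed in four steps.

\smallskip
\textsc{Step 1:} \emph{$H$ is a strongly primary monoid.}
Every element of $H^\bullet$ is at least $1$. Let $x,y\in H^\bullet$ with $\ell(x)\ge\ell(y)$. Then $x+y-1\ge x$ and $\ell(x+y-1)\le\ell(x)$, so $x+y-1\in H^\bullet$. Since also $1+H^\bullet\subset H^\bullet$, the set $H$ is a monoid with $H^\bullet+H^\bullet\subset1+H^\bullet$. Thus $H$ is strongly primary, $\mathcal M(1)\le2$, and $\mathsf q(H)=Q$. An element $x\in H^\bullet$ is an atom if and only if $x-1\notin H^\bullet$. Therefore
\[
\mathcal A(H)=\{x\in Q: 2^{\ell(x)}-1<x\le2^{\ell(x)}\},
\]
and every coset of $\Z$ in $Q$ contains exactly one atom.

\smallskip
\textsc{Step 2:} $\rho_2(H)=\infty$.
For $i\ge1$, the integer $2^{i+1}-1$ is the sum of the two atoms $2^i-1/b_i$ and $2^i-1+1/b_i$. It is also a sum of $2^{i+1}-1$ copies of $1$, which proves the claim. Using $2^j-2=2(2^{j-1}-1)$, we record for later use that
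\begin{equation}\label{eq:near}
\min\LL(n)\le4\qquad\text{for all } j\in\N \text{ and } n\in\{2^j-2,\ 2^j-1,\ 2^j\}.
\end{equation}

\smallskip
\textsc{Step 3:} $\Lambda(H)=\infty$.
Fix $k\in\N$, and let $e\in\N$. Suppose that a positive integer $n\le2^e$ is a sum of $j\le k$ atoms. Their levels $\ell_1,\dots,\ell_j$ are at most $e$, and $n=2^{\ell_1}+\dots+2^{\ell_j}-c$ for an integer $c$ with $0\le c<k$. So there are at most $k(e+2)^k$ such integers $n$. For large $e$ this is less than $2^e$, whence $\Lambda(H)>k$.

\smallskip
\textsc{Step 4:} \emph{$H$ is locally tame.}
By Theorem~\ref{thm:primary}.1 it suffices to show that $\mathsf t(H,1)\le7$. Since $\mathcal M(1)\le2$, a minimal sum for $1$ is either the atom $1$ itself or a sum $v+w$ of two atoms, of levels $i\ge j\ge1$ respectively. We must check that $x=v+w-1$ satisfies $\min\LL(x)\le6$.

Suppose first that $\ell(x)=i$, and let $v'$ be the atom in $x+\Z$. Then $|v-v'|<1$, so the integer $x-v'=w-1+(v-v')$ lies strictly between $2^j-3$ and $2^j$. By \eqref{eq:near}, $\min\LL(x)\le5$.

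Suppose now that $\ell(x)<i$. Then $j=i$, so $2^{i+1}-3<x<2^{i+1}-1$. If $i=1$, then $x=2$ and we are done. Let $i\ge2$. As $Q_{i-2}$ has index at least $3$ in $Q_{i-1}$, there is $y\in Q_{i-1}$ outside the two cosets $Q_{i-2}$ and $x+Q_{i-2}$. Both $y$ and $x-y$ have level $i-1$. The atoms $v'\in y+\Z$ and $v''\in x-y+\Z$ therefore satisfy $2^i-2<v'+v''<2^i$. So the integer $x-v'-v''$ lies strictly between $2^i-3$ and $2^i+1$, and \eqref{eq:near} gives $\min\LL(x)\le6$.
\end{proof}

We end with the case that Theorem~\ref{thm:empty} leaves undecided. If the quotient group is cyclic, there is nothing to ask, because the monoid is then isomorphic to a numerical monoid.

\begin{problem}
Let $H$ be a globally tame Puiseux monoid whose denominators involve only finitely many primes, for instance a submonoid of $\Z[1/2]$. Must $H$ have a non-empty conductor? By Corollary~\ref{cor:two}, this amounts to asking whether a nontrivial such $H$ is strongly primary.
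\end{problem}

\end{document}
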